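\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Des}{Des}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\title{A normal form construction of panel-regular lattices\\
in buildings of types $\tilde A_2$ and $\tilde C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Essert's construction and classification of panel-regular lattices in buildings of type $\tilde A_2$. It also covers his two families of type $\tilde C_2$. The chambers are written down as normal words, on which the generators act. This shows at once that the presentation does not collapse and that the resulting geometry is a building. The proof uses no curvature, covering theory or local-to-global theorem.
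\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}

A group of automorphisms of a building is \emph{panel-regular} if it acts regularly, that is, freely and transitively, on the panels of some type. Essert \cite{Ess} found short presentations for such groups on two-dimensional affine buildings and proved that his list is complete in type $\tilde A_2$. The buildings are often exotic, and the presentations are the starting point of later work such as \cite{Wit}.

There are two difficulties in passing from a presentation to a building. The finite groups in the presentation might collapse, and a geometry with the right vertex links still has to be shown to satisfy the building axioms. We settle both with one normal form.

\paragraph{Details} Every element of an infinite Coxeter group of rank three has at most two descents. Removing the longest element on the descent set, and repeating, cuts it into pieces from proper standard subgroups. A \emph{normal word} records one move in a given panel or polygon for each piece. Since there is never a third descent, appending a letter to a normal word can be defined by induction with no consistency condition to check. The presented group then acts, and as for free products it follows that normal forms are unique. The Weyl distance is read off from the normal form.

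The argument occupies Section~\ref{sec:normal}. Its only inputs are the facts on Coxeter groups and generalised polygons recalled in Section~\ref{sec:buildings}.

\paragraph{Previous constructions} Ronan \cite{Ron84} and Kantor \cite{Kan} first built such lattices from difference sets, in the setting of Tits' local approach \cite{Tit}. Essert's proof combines the developability of non-positively curved complexes of groups \cite{BH} with the metric recognition of buildings \cite{CL}.

The closest work is that of Norledge \cite{Nor1,Nor2}, who glues quotients of polygons along groupoids. He develops a covering theory for these objects and extends Tits' local-to-global theorem to them. Our groupoid data are a special case of his, and his theory also yields the building of Theorem~\ref{th:main}. What we contribute is a direct proof, which replaces these general theorems by two short lemmas.

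Three older ideas enter that proof. Induction along a Coxeter group without spherical residues of rank three is due to Ronan \cite{Ron86}, and Radu \cite[Section~6]{Rad} uses Ronan's method to describe the case of cyclic Singer groups. Acting on normal words is van der Waerden's trick \cite{vdW}. The underlying decomposition of Coxeter group elements is the greedy normal form, see \cite{Sco,MOP}.

\subsection{Buildings of type $\tilde A_2$}

A \emph{Singer group} of a generalised polygon is a group of automorphisms that is regular on points. For $\alpha=1,2,3$, let $\Pi_\alpha$ be a projective plane of finite order $q$, with a Singer group $S_\alpha$, a point $p_\alpha$ and a line $l_\alpha$. Put $J=\{0,\dots,q\}$ and choose bijections
\[
d_\alpha\colon J\to D_\alpha=\{d\in S_\alpha : p_\alpha\text{ lies on }d\,l_\alpha\}.
\]

\begin{Theorem}[Essert]\label{th:a2}
\begin{enumerate}
\item[(a)] The group
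\[
\Gamma=\bigl\langle S_1*S_2*S_3 \bigm| d_1(j)d_2(j)d_3(j)=d_1(j')d_2(j')d_3(j')\ \ (j,j'\in J)\bigr\rangle
\]
is a uniform lattice in the automorphism group of a building $X$ of type $\tilde A_2$ with vertex links $\Pi_1,\Pi_2,\Pi_3$. It is regular on the panels of each type, and the chambers of any one panel form a fundamental domain.
\item[(b)] Every panel-regular action on a thick locally finite building of type $\tilde A_2$ is isomorphic to one of these, with $d_1(0)=d_2(0)=d_3(0)=1$.
\end{enumerate}
\end{Theorem}

\subsection{Buildings of type $\tilde C_2$}

Let $S$ be a Singer group of a finite generalised quadrangle. Enumerate the lines through one point by $J=\{0,\dots,n-1\}$, in any order. Assume that these lines lie in distinct $S$-orbits, and call their stabilisers $U_j$. Let $S'$ and $U'_j$ be a second such datum with the same $n$. Essert's examples are the slanted symplectic quadrangles, where $n=q+2$; see Section~\ref{sec:singer}.

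\begin{Theorem}[Essert, for slanted symplectic quadrangles]\label{th:c2}
Let
\begin{align*}
\Gamma_1&=\bigl\langle S*S' \bigm| [U_j,U'_j]=1\ \ (j\in J)\bigr\rangle,\\
\Gamma_2&=\bigl\langle S*S'*\langle c\rangle \bigm| c^n=1,\ c^juc^{-j}=\iota_j(u)\ \ (j\in J,\ u\in U_j)\bigr\rangle,
\end{align*}
where for $\Gamma_2$ we assume given isomorphisms $\iota_j\colon U_j\to U'_j$. Each group is a uniform lattice in a building of type $\tilde C_2$ which has the two quadrangles among its vertex links. The group $\Gamma_1$ is regular on one type of panels, and $\Gamma_2$ on two types.
\end{Theorem}

\subsection{Overview}

Sections~\ref{sec:buildings} to~\ref{sec:singer} set up buildings, groupoids and Singer polygons. Section~\ref{sec:normal} proves the normal form theorem. Theorems~\ref{th:a2} and~\ref{th:c2} are deduced in Sections~\ref{sec:a2} and~\ref{sec:c2}.

\section{Two-dimensional buildings}\label{sec:buildings}

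Everything in this section is standard, see \cite[Chapters 2 and 3]{Ron89} or \cite[Chapters 2 and 5]{AB}.

Let $W=\langle r_1,r_2,r_3\rangle$ be an infinite Coxeter group in which each $r_sr_t$ has finite order $m_{st}$. Write $\ell$ for the length function, and $r_f=r_{s_1}\cdots r_{s_n}$ for a word $f=s_1\dots s_n$ in $\{1,2,3\}$. Throughout, $T$ is a subset of $\{1,2,3\}$ with one or two elements, and $W_T=\langle r_s:s\in T\rangle$.
\begin{enumerate}
\item[(W1)] Each coset $wW_T$ has a unique shortest element $u$, called \emph{$T$-minimal}. It satisfies $\ell(uv)=\ell(u)+\ell(v)$ for all $v\in W_T$.
\item[(W2)] For $w\neq1$, the descent set $\Des(w)=\{s:\ell(wr_s)<\ell(w)\}$ has one or two elements.
\end{enumerate}
In the affine case, (W2) just says that no point of the plane lies beyond all three sides of a triangle.

Let $z(w)$ be the longest element of $W_{\Des(w)}$. It has exactly one reduced word ending in each $s\in\Des(w)$. By (W1), the element $wz(w)$ is $\Des(w)$-minimal.

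A \emph{chamber system} is a set $X$ with a partition into \emph{$s$-panels} for each type $s$. A \emph{gallery of type} $s_1\dots s_n$ is a sequence of chambers $y_0,\dots,y_n$ in which $y_{k-1}$ and $y_k$ are distinct and share an $s_k$-panel.

\begin{Definition}\label{def:building}
A chamber system $X$ is a \emph{building of type $W$} if every panel has at least two chambers and there is a map $\delta\colon X\times X\to W$ with the following property. For every reduced word $f$, we have $\delta(y,y')=r_f$ if and only if a gallery of type $f$ leads from $y$ to $y'$.
\end{Definition}

This is equivalent to the simplicial definition. The vertices correspond to the residues of rank two, and these residues are the vertex links.

A \emph{generalised $m$-gon} is a point-line geometry whose incidence graph has diameter $m$, girth $2m$ and all degrees at least two. The buildings of type $W_{\{s,t\}}$ are exactly the flag sets of generalised $m_{st}$-gons. In them, a gallery of a given reduced type is determined by its two ends.

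\section{Triangles of groupoids}\label{sec:groupoids}

A \emph{groupoid on} a finite set $J$ is a category with object set $J$ in which all arrows are invertible. We compose from left to right. An \emph{action} on a set $Y=\bigsqcup_{j\in J}Y_j$ assigns to each arrow $x\colon j\to k$ a map $Y_j\to Y_k$, $y\mapsto y\cdot x$, compatibly with identities and composition. We say that the elements of $Y_j$ \emph{end at} $j$. The action is \emph{free} if only identity arrows have fixed points.

\begin{Definition}
A \emph{triangle of type $W$} consists of six finite groupoids $P_T$ on $J$, with inclusions $P_s\subseteq P_T$ for $s\in T$, such that:
\begin{enumerate}
\item[(T1)] for $s\neq t$ and $i\in J$, the arrows of $P_{st}$ starting at $i$, with the cosets $xP_s$ and $xP_t$ as panels, are the flags of a generalised $m_{st}$-gon;
\item[(T2)] $P_1$ has exactly one arrow $i\to j$ for all $i,j\in J$.
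\end{enumerate}
\end{Definition}

An \emph{$s$-letter} is a non-identity arrow of $P_s$. In (T1), galleries starting at the identity arrow correspond to composable sequences of letters. Sorting the arrows by their Weyl distance from the identity therefore gives:
\begin{enumerate}
\item[(P)] $P_T=\bigsqcup_{v\in W_T}P_T(v)$, and for each reduced word $f$ of $v$, composition is a bijection from the composable sequences of letters of type $f$ onto $P_T(v)$.
\end{enumerate}
We call these sequences \emph{reduced factorisations}. Property (P) also holds, trivially, when $|T|=1$.

\paragraph{Construction} A \emph{representation} of the triangle in a group $H$ is a family of functors $P_T\to H$ that respects the inclusions and is trivial on $P_1$. Let $x\mapsto\bar x\in\Gamma$ be the universal representation. Thus $\Gamma$ is generated by the arrows, and its relations are the multiplication tables of the $P_T$, the inclusions, and $\bar x=1$ for $x\in P_1$. We call $\Gamma$ the \emph{group of the triangle}.

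Each $P_T$ acts on $X=\Gamma\times J$ by
\[
(g,j)\cdot x=(g\bar x,k)\qquad\text{for }x\colon j\to k.
\]
We make $X$ a chamber system by taking the $P_s$-orbits as $s$-panels. The group $\Gamma$ acts on it by left multiplication.

\section{Singer polygons}\label{sec:singer}

Let $S$ be a Singer group of a finite generalised polygon. Fix a point $p$, and let $l_j$, $j\in J$, be the lines through $p$, where $0\in J$. Define the groupoid
\[
[S]=J\times S\times J,\qquad (i,g,j)(j,h,k)=(i,gh,k).
\]
For fixed $i$, the map $(i,g,j)\mapsto(gp,gl_j)$ is a bijection from the arrows starting at $i$ onto the flags. Two arrows give flags with the same point, or the same line, exactly when they lie in one coset of the \emph{point groupoid}, or the \emph{line groupoid}:
\[
\{(i,1,j)\},\qquad\text{respectively}\qquad\{(i,g,j):gl_j=l_i\}.
\]
So $[S]$ with these two subgroupoids satisfies (T1). If $S$ is also regular on lines and $l_j=d(j)l$, then the line groupoid is $\{(i,d(i)d(j)^{-1},j)\}$.

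\begin{Lemma}\label{la:functor}
The functors from $[S]$ to a group $H$ are the maps
\[
F(i,g,j)=\tau(i)\rho(g)\tau(j)^{-1},
\]
where $\rho\colon S\to H$ is a homomorphism and $\tau\colon J\to H$ is any map. For a given $F$, the value $\tau(0)$ may be chosen freely, and it determines $\tau$ and $\rho$.
\end{Lemma}

\begin{proof}
The formula forces $\tau(i)=F(i,1,0)\tau(0)$ and $\rho(g)=\tau(0)^{-1}F(0,g,0)\tau(0)$. These choices work because $(i,g,j)=(i,1,0)(0,g,0)(j,1,0)^{-1}$.
\end{proof}

If $F$ is trivial on the point groupoid, we always choose $\tau=1$.

\subsection{Projective planes}

We recall a classical fact \cite[4.2.7]{Dem} with its proof.

\begin{Lemma}\label{la:lines}
A Singer group of a finite projective plane is regular on lines.
\end{Lemma}

\begin{proof}
The incidence matrix $M$ is square, and $MM^{\top}$ is $q$ times the identity plus the all-ones matrix. So $M$ is invertible. It conjugates the permutation matrix of an automorphism on lines to the one on points. Taking traces shows that a non-trivial element of a Singer group fixes no line. Since there are as many lines as points, the action on lines is regular.
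\end{proof}

\subsection{Generalised quadrangles}

For a prime power $q>2$, let $E=\F_q^2\times\F_q$ with the product
\[
(u,c)(u',c')=\bigl(u+u',\,c+c'+\det(u,u')\bigr).
\]
Let the $U_j$ be the $q+2$ subgroups $0\times\F_q$ and $L\times0$, where $L$ runs through the one-dimensional subspaces of $\F_q^2$. These are the group and the line stabilisers used in \cite{Ess}. Take the elements of $E$ as points and the cosets $gU_j$ as lines.

The $U_j$ intersect trivially in pairs. A product of non-trivial elements from two different subgroups $L\times0$ has both coordinates non-zero, so it lies in no $U_j$. Hence the geometry has no digons and no triangles. The $q$ points of a line are therefore collinear with $q(q+1)(q-1)=q^3-q$ distinct points off the line, that is, with all of them. This makes it a generalised quadrangle of order $(q-1,q+1)$, the \emph{slanted symplectic quadrangle} \cite{GJS}. The lines $U_j$ through $1$ lie in distinct orbits of the Singer group $E$, as Theorem~\ref{th:c2} requires.

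\begin{Remark}
For odd $q$, the group $E$ is the Heisenberg group. For even $q$, the map $((a,b),c)\mapsto(a^2,b^2,c+ab)$ is an isomorphism onto the additive group $\F_q^3$. It takes the $U_j$ to the subspaces spanned by $(a^2,b^2,ab)$ and by $(0,0,1)$. Two points in the 2009 text of \cite{Ess} should be read accordingly. The stabilisers are isomorphic to $(\F_q,+)$, which is cyclic only for prime $q$. The vectors $(a,b,0)$ listed there must be taken in the coordinates of $E$.
\end{Remark}

\section{A normal form construction}\label{sec:normal}

\begin{Theorem}\label{th:main}
For every triangle of type $W$, the chamber system $X=\Gamma\times J$ is a building of type $W$, and its residues of rank two are the polygons in \textup{(T1)}. The group $\Gamma$ is a uniform lattice in $\Aut(X)$ and is regular on the $1$-panels.
\end{Theorem}

Fix $i\in J$. Below, $A\times_JB$ denotes the set of pairs $(c,x)\in A\times B$ such that the arrow $x$ starts where $c$ ends.

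\paragraph{Construction} We define sets $N_w$ of \emph{normal words} by induction on $\ell(w)$. The set $N_1$ consists of the empty word $o$, which ends at $i$. For $w\neq1$, put
\[
N_w=N_{wz}\times_JP_{\Des(w)}(z),\qquad\text{where }z=z(w).
\]
This makes sense by (W2). A word $(c,x)$ ends where $x$ ends. Let $N=\bigsqcup_wN_w$, and define the \emph{evaluation} $\varepsilon\colon N\to X$ by
\[
\varepsilon(o)=(1,i),\qquad\varepsilon(c,x)=\varepsilon(c)\cdot x.
\]
We will show that $\varepsilon$ is bijective. The first step is to append a letter to a normal word.

\begin{Lemma}\label{la:append}
For all $w\in W$ and $s\in\Des(w)$ there are bijections
\[
N_{wr_s}\times_J\{s\text{-letters}\}\to N_w,\qquad(c,a)\mapsto c*a,
\]
such that $\varepsilon(c*a)=\varepsilon(c)\cdot a$ and
\begin{equation}\label{eq:append}
c*a_1*\dots*a_n=(c,x)
\end{equation}
whenever $(c,x)\in N_w$ and $(a_1,\dots,a_n)$ is a reduced factorisation of $x$.
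\end{Lemma}

\begin{proof}
We use induction on $\ell(w)$. Let $s_1\dots s_n$ be the unique reduced word of $z=z(w)$ with $s_n=s$. By induction and (W1), each element of $N_{wr_s}$ is uniquely of the form $c*a_1*\dots*a_{n-1}$, with $c\in N_{wz}$ and $a_k$ an $s_k$-letter. So we may take \eqref{eq:append} as the definition:
\[
(c*a_1*\dots*a_{n-1})*a_n=(c,\,a_1\cdots a_n).
\]
By (P), this is a bijection onto $N_w$. The new word evaluates to $\varepsilon(c)\cdot a_1\cdots a_n$, which by induction equals $\varepsilon(c*a_1*\dots*a_{n-1})\cdot a_n$.
\end{proof}

\begin{Example}
In type $\tilde A_2$, a word in $N_{r_3r_2r_1}$ is a sequence $(a,b,b')$ of letters of types $3,2,1$. Appending a $2$-letter $b''$ completes a longest element of $W_{\{1,2\}}$. The result is the word $(a,bb'b'')$, whose last entry is a single arrow of $P_{12}$.
\end{Example}

\begin{Lemma}\label{la:action}
Each $P_T$ acts freely on $N$. These actions respect the inclusions $P_s\subseteq P_T$, commute with $\varepsilon$, and satisfy $c\cdot a=c*a$ whenever Lemma~\ref{la:append} defines $c*a$.
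\end{Lemma}

\begin{proof}
Let $N^T$ be the union of the sets $N_u$ with $u$ $T$-minimal. For $(c,x)\in N^T\times_JP_T$, define $c*x$ by appending to $c$ the letters of a reduced factorisation of $x$. There is only one such factorisation, unless $|T|=2$ and $x\in P_T(z)$ for the longest element $z$ of $W_T$. In that case, if $c\in N_u$, then $\Des(uz)=T$ by (W2), and both factorisations give $(c,x)$ by \eqref{eq:append}. So $c*x$ is well defined.

By Lemma~\ref{la:append}, (W1) and (P), the map
\[
N^T\times_JP_T\to N,\qquad(c,x)\mapsto c*x,
\]
is a bijection. Hence
\[
(c*x)\cdot y=c*(xy)
\]
defines a free action of $P_T$. It commutes with $\varepsilon$ because $\varepsilon(c*x)=\varepsilon(c)\cdot x$. Taking $T=\{s\}$ and $x$ an identity gives $c\cdot a=c*a$.

Now let $s\in T$, $c\in N^T$ and $x\in P_T$. Splitting off a final $s$-letter if possible, write $x=x_0a$ with $a\in P_s$, $x_0\in P_T(v)$ and $\ell(vr_s)>\ell(v)$. Then $c_0=c*x_0$ lies in $N^{\{s\}}$ by (W1). By definition, $c*(x_0b)=c_0*b$ for all $b\in P_s$ composable with $x_0$. Thus an arrow $y\in P_s$ sends $c*x=c_0*a$ to $c_0*(ay)$ under both the $P_T$-action and the $P_s$-action.
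\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Omega$ be the set of $P_1$-orbits in $N$. By (T2), each orbit has exactly one element ending at each $j$, so we identify $N$ with $\Omega\times J$. An arrow $x\colon j\to k$ maps $\Omega\times\{j\}$ bijectively to $\Omega\times\{k\}$, and so gives a permutation of $\Omega$. By Lemma~\ref{la:action}, this is a representation of the triangle. Hence $\Gamma$ acts on $\Omega$ from the right, with $(\omega,j)\cdot x=(\omega\bar x,k)$. Write $o=(\omega_0,i)$ and define
\[
\eta\colon X\to N,\qquad\eta(g,j)=(\omega_0g,j).
\]

The maps $\varepsilon$ and $\eta$ commute with all arrows and interchange $o$ and $(1,i)$. Every normal word is reached from $o$ by applying arrows. Every element of $X$ is reached from $(1,i)$ in this way too, because the $\bar x$ generate $\Gamma$ and $P_1$ changes the second coordinate at will. Therefore $\varepsilon$ and $\eta$ are mutually inverse.

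In particular, each $P_T$ acts freely on $X$. So the residues of rank two are the polygons in (T1), and galleries starting at $(1,i)$ correspond to composable sequences of letters starting at $i$. By Lemma~\ref{la:append}, the galleries of a reduced type $f$ end at exactly the chambers in $\varepsilon(N_{r_f})$. Since the sets $\varepsilon(N_w)$ partition $X$, we may put
\[
\delta\bigl((g,i),gy\bigr)=w\qquad\text{for }g\in\Gamma,\ y\in\varepsilon(N_w).
\]
Doing this for every $i\in J$ gives the map required by Definition~\ref{def:building}.

The $1$-panels are the sets $\{g\}\times J$, so $\Gamma$ is regular on them. Finally, $\Gamma$ acts freely on chambers with finitely many orbits, and the residues of rank two are finite. Thus $X$ is locally finite, the vertex stabilisers are finite and the quotient is compact. This says that $\Gamma$ is a uniform lattice in $\Aut(X)$.
\end{proof}

\section{Lattices in buildings of type $\tilde A_2$}\label{sec:a2}

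Indices $\alpha$ are read modulo $3$.

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{th:a2}(a)]
By Lemma~\ref{la:lines}, the lines through $p_\alpha$ are enumerated by $d_\alpha(j)l_\alpha$, $j\in J$. The point groupoid and the line groupoid of $[S_\alpha]$ each have exactly one arrow $i\to j$ for all $i,j$. Put $P_{\alpha,\alpha+1}=[S_\alpha]$, and identify its line groupoid with the point groupoid $P_{\alpha+1}$ of $[S_{\alpha+1}]$. This is a triangle of type $\tilde A_2$, and we compute its group.

By Lemma~\ref{la:functor}, a representation is given by pairs $(\tau_\alpha,\rho_\alpha)$ with $\tau_1=1$. The functors on $[S_\alpha]$ and $[S_{\alpha+1}]$ agree on $P_{\alpha+1}$ if and only if
\[
k_\alpha=\tau_{\alpha+1}(j)^{-1}\,\tau_\alpha(j)\,\rho_\alpha(d_\alpha(j))
\]
does not depend on $j$. There is a unique choice of $\tau_2(0)$, and then of $\tau_3(0)$, for which $k_1=k_2=1$. Omitting the $\rho_\alpha$ from the notation, we then have
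\[
\tau_1(j)=1,\qquad\tau_2(j)=d_1(j),\qquad\tau_3(j)=d_1(j)d_2(j).
\]
The only condition left is that $k_3=d_1(j)d_2(j)d_3(j)$ does not depend on $j$. So the representations in $H$ correspond, naturally in $H$, to the homomorphisms $\Gamma\to H$, where $\Gamma$ is the group in Theorem~\ref{th:a2}. Thus $\Gamma$ is the group of the triangle, and Theorem~\ref{th:main} applies.

The arrow $i\to j$ of $P_\alpha$ has image $\tau_\alpha(i)\tau_\alpha(j)^{-1}$ in $\Gamma$. The $\alpha$-panels of $X=\Gamma\times J$ are therefore the sets
\begin{equation}\label{eq:panels}
\{(h\tau_\alpha(j)^{-1},j):j\in J\},\qquad h\in\Gamma.
\end{equation}
The group $\Gamma$ permutes them regularly, and each of them meets each orbit $\Gamma\times\{j\}$ exactly once.
\end{proof}

\subsection{The classification}

Let $Y$ be a thick locally finite building of type $\tilde A_2$, and let $\Lambda\le\Aut(Y)$ be regular on the $1$-panels. The next lemma and the derivation of the relations follow \cite{Ess} and \cite[Lemma~3.2]{Wit}. We then finish the proof with the Weyl distance instead of simple connectivity.

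\begin{Lemma}\label{la:alltypes}
The group $\Lambda$ preserves types and is regular on the panels of each type. The stabiliser of each residue of rank two is a Singer group of that plane.
\end{Lemma}

\begin{proof}
Let $\Lambda_0$ be the type-preserving subgroup, which has index at most two. Let $R$ be a residue of type $\{1,2\}$ or $\{1,3\}$. An element of $\Lambda_0$ that takes one $1$-panel of $R$ to another stabilises $R$. So the stabiliser of $R$ in $\Lambda_0$ acts freely on these panels with at most two orbits. Their number $q^2+q+1$ is odd, so there is only one orbit. As $Y$ is connected, $\Lambda_0$ is transitive on $1$-panels, and hence $\Lambda_0=\Lambda$.

By Lemma~\ref{la:lines}, the stabiliser of $R$ is also regular on the panels of the other type in $R$. Each panel of that type in $Y$ lies in exactly one residue of the type of $R$, and $\Lambda$ is transitive on these residues. So $\Lambda$ is regular on the panels of types $2$ and $3$. It follows as before that the stabiliser of a residue of type $\{2,3\}$ is regular on its $2$-panels.
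\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:a2}(b)]
Fix a chamber $y_0$ with panels $\pi_1,\pi_2,\pi_3$. Let $\Pi_\alpha$ be its residue of type $\{\alpha,\alpha+1\}$, and let $S_\alpha$ be the stabiliser of $\Pi_\alpha$. We regard the $\alpha$-panels of $\Pi_\alpha$ as points, and put $p_\alpha=\pi_\alpha$ and $l_\alpha=\pi_{\alpha+1}$.

By Lemma~\ref{la:alltypes}, the group $\Lambda$ acts freely on chambers, and each panel meets each orbit of chambers exactly once. Index the orbits by $J=\{0,\dots,q\}$, with $y_0$ in orbit $0$. Let $y_j^\alpha$ be the chamber of $\pi_\alpha$ in orbit $j$, and define $d_\alpha(j)\in\Lambda$ by
\[
y_j^\alpha=d_\alpha(j)\,y_j^{\alpha+1}.
\]
Both chambers lie in $\Pi_\alpha$, so $d_\alpha(j)\in S_\alpha$. The line $d_\alpha(j)l_\alpha$ contains $y_j^\alpha$, so as $j$ varies it runs exactly once through the lines on $p_\alpha$. Hence $d_\alpha$ is a bijection $J\to D_\alpha$, and $d_\alpha(0)=1$. Moreover $d_1(j)d_2(j)d_3(j)$ fixes $y_j^1$, so it equals $1$.

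Let $\Gamma$ and $X$ be given by part (a) for these data. The relations just found give a homomorphism $\theta\colon\Gamma\to\Lambda$. Define the equivariant map
\[
\Phi\colon X\to Y,\qquad\Phi(g,j)=\theta(g)\,y_j^1.
\]
Since $\theta(\tau_\alpha(j))^{-1}y_j^1=y_j^\alpha$, it maps the panel \eqref{eq:panels} bijectively onto $\theta(h)\pi_\alpha$. As $Y$ is connected, $\Phi$ is surjective. It also takes galleries to galleries of the same type, so it preserves $\delta$ and is injective. Thus $\Phi$ is an isomorphism of buildings. It maps $\Gamma\times\{0\}$ bijectively onto the free orbit $\Lambda y_0$, so $\theta$ is an isomorphism as well.
\end{proof}

\section{Lattices in buildings of type $\tilde C_2$}\label{sec:c2}

The lines $l_j$ now lie in distinct orbits, so the line groupoid of $[S]$ is $\{(j,u,j):u\in U_j\}$. The group $U_j$ is transitive on the points of $l_j$, and in particular non-trivial. Indeed, if $gp$ lies on $l_j$, then $g^{-1}l_j$ passes through $p$ and so equals $l_j$. The same holds for $S'$.

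\begin{proof}[Proof of Theorem~\ref{th:c2} for $\Gamma_1$]
Put $P_{12}=[S]$ and $P_{13}=[S']$. Identify their point groupoids to form $P_1$, and let $P_2$ and $P_3$ be their line groupoids. Let $P_{23}$ have the group $U_j\times U'_j$ at each object $j$, and no other arrows. The cosets of the two factors make this group into a generalised $2$-gon, so we have a triangle of type $\tilde C_2$.

By Lemma~\ref{la:functor}, a representation is a pair of homomorphisms on $S$ and $S'$ under which the images of $U_j$ and $U'_j$ commute for every $j$. So the group of the triangle is $\Gamma_1$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:c2} for $\Gamma_2$]
The cyclic group $Z=\langle c\mid c^n\rangle$ is regular on both the points and the lines of the generalised $2$-gon with point set $Z$ and line set $Z$. Enumerate its lines by $d(j)=c^{-j}$. Put $P_{12}=[S]$, $P_{23}=[S']$ and $P_{13}=[Z]$, and make three identifications:
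\begin{itemize}
\item $P_1$ is the point groupoid of $[S]$ and of $[Z]$;
\item $P_2$ is the line groupoid of $[S]$ and of $[S']$, matched by the maps $\iota_j$;
\item $P_3$ is the point groupoid of $[S']$ and the line groupoid of $[Z]$.
\end{itemize}
This is a triangle of type $\tilde C_2$.

In a representation we have $\tau=1$ on $[S]$ and on $[Z]$. We again omit the homomorphisms $\rho$. Agreement on $P_3$ says that the map $\tau'$ belonging to $[S']$ satisfies $\tau'(i)\tau'(j)^{-1}=c^{-i}c^j$. Choosing $\tau'(0)=1$, this means $\tau'(j)=c^{-j}$. Agreement on $P_2$ then says that $u=c^{-j}\iota_j(u)c^j$ for $u\in U_j$. So the group of the triangle is $\Gamma_2$, and Theorem~\ref{th:main} applies. The $3$-panels are the sets $\{(hc^j,j):j\in J\}$ with $h\in\Gamma_2$, so $\Gamma_2$ is regular on them too.
\end{proof}

\begin{Remark}
For slanted symplectic quadrangles with $q>3$, the numbers $q-1$ and $q+1$ are not powers of one prime. The buildings therefore do not come from algebraic groups over local fields, as observed in \cite{Ess}.
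\end{Remark}

\end{document}
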